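\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EK}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Stability of chimera states on a flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chimera states, in which identical oscillators split into locked and drifting regions, form stripes and spots on a flat torus. Their existence has been inferred from formal expansions and their stability from numerical computation. Here we prove that they exist for nearly global coupling, and we determine exactly which stripes and symmetric spots are spectrally stable in the continuum limit. Stripes are stable in one window and spots in two. One spot window closes at a Hopf instability, so that, contrary to the accepted picture, no stable stripe or spot branches off the drifting states. The classification extends to layers and tubes in every higher dimension.
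\end{abstract}
\maketitle

Coupled oscillators may lock to a common rhythm or drift independently, and with nonlocal coupling they can do both at once. The simplest model of this behavior is a continuum of identical phase oscillators,
\begin{equation}\label{model}
\partial_t\phi(\mathbf r,t)=\omega_0-\int G(\mathbf r,\mathbf r')\sin\big(\phi(\mathbf r,t)-\phi(\mathbf r',t)+\alpha\big)\,d\mathbf r' ,
\end{equation}
with kernel $G$ and phase lag $\alpha$. Kuramoto and Battogtokh found such mixed states on a ring~\cite{KB}. Abrams and Strogatz named them chimeras and solved for them perturbatively near global coupling~\cite{AS}. Chimeras have since been realized in chemical and optical experiments~\cite{expts}, and simulations have produced stripes and spots in two dimensions~\cite{O12} and layers and tubes in three~\cite{M15}.

Panaggio and Abrams carried the perturbative approach to the flat torus~\cite{PA}. At leading order they obtained stripes, symmetric spots and a new family of asymmetric spots, and they tested stability by integrating Eq.~\eqref{model}. They concluded that stable chimeras branch continuously off spatially modulated drift states, a scenario that recurs in their later work~\cite{PA15}.

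The Ott--Antonsen reduction~\cite{OA} turns stability into a spectral problem, whose structure was worked out by Omel'chenko and coworkers~\cite{spec}. In two dimensions this problem has been solved numerically for twisted and spiral chimeras~\cite{XKK,OWK}, and Laing has followed chimeras and their bifurcations numerically in heterogeneous networks~\cite{Laing}. We know of no analytical determination of the stable stripes and spots. We give one here, and it reveals an oscillatory instability that is absent from the scenario of ref.~\cite{PA}.

\textit{Analysis}---We take $\mathbf r=(u_1,\dots,u_d)\in\mathbb T^d$ with $d\ge2$, and
\begin{equation*}
G=(2\pi)^{-d}\Big[1+\kappa\sum_{j=1}^d\cos(u_j-u_j')\Big],\qquad 0<\kappa\ll1 .
\end{equation*}
Angle brackets denote averages over the torus, and $\beta=\pi/2-\alpha$. In a frame rotating at frequency $\omega_0-\Delta$, the local mean $z$ of $e^{i\phi}$ obeys~\cite{OA}
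\begin{equation}\label{oa}
\partial_tz=i\Delta z-\tfrac i2\,(Z+Z^*z^2),\qquad Z=e^{i\beta}\!\int Gz\,d\mathbf r' .
\end{equation}
We call a stationary solution \emph{stable} if the linearization of Eq.~\eqref{oa} about it has no spectrum in the open right half-plane. (Drifting oscillators always contribute essential spectrum on the imaginary axis~\cite{spec}.)

Guided by the scalings of refs.~\cite{AS,PA}, we write $Z=\Delta(1-\kappa^2q)$, where $q=q_0+\sum_jq_j\cos u_j$ and $q_0$ is real. The stationary profile is then
\begin{equation*}
z=1-\kappa\zeta,\qquad \zeta=\frac{\sqrt{\tau_\kappa}-\kappa q^*}{1-\kappa^2q^*},\qquad \tau_\kappa=2\Re q-\kappa^2|q|^2 .
\end{equation*}
Oscillators drift where $\tau_\kappa>0$. They lock where $\tau_\kappa<0$, and there $\sqrt{\tau_\kappa}=i|\tau_\kappa|^{1/2}$. Self-consistency is exactly equivalent to
\begin{equation}\label{sc}
q_j=\frac{(1-\kappa^2q_0)\av{\zeta\cos u_j}}{1-\kappa\av\zeta},\qquad \Delta e^{-i\beta}=\frac{1-\kappa\av\zeta}{1-\kappa^2q_0}.
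\end{equation}
The second relation merely defines $\Delta$ and $\beta$. At $\kappa=0$, $q_0$ and $\Re q_j$ are the variables $\delta$ and $a_j$ of ref.~\cite{PA}, after shifting the coordinates by $\pi$.

Let $q_1=\dots=q_k$, with real part $a>0$, and let the other $q_j$ vanish. The case $k=1$ gives stripes (layers if $d\geq3$), and $k=2$ gives symmetric spots (tubes if $d\ge3$). We label these states by $x=\delta/a\in(-k,k)$ and define
\begin{equation*}
C=\sum_{j\le k}\cos u_j,\qquad \tau=x+C,\qquad y=\tau_+^{1/2},\qquad p=(-\tau)_+^{1/2}.
\end{equation*}
We put $w=1/y$ in the drifting region and $w=0$ elsewhere. The averages
\begin{equation*}
W(x)=\av w,\quad Y(x)=\av y,\quad N(x)=\av{Cy}=\tfrac k2\av{w\sin^2u_1},\quad B=\av p=Y(-x)
\end{equation*}
satisfy $2Y'=W$ and $2N'=\av{Cw}=Y-xW$.

At $\kappa=0$, Eq.~\eqref{sc} reads $q_1=\sqrt{2a}\,\av{C\sqrt\tau}/k$, with the nondegenerate solution $\sqrt{2a}=2N/k$. The averages in Eq.~\eqref{sc} are $C^1$ in $(q,\kappa)$, because $|\tau_\kappa|^{-1/2}$ is uniformly integrable. The implicit function theorem therefore gives an exact chimera for all small $\kappa$, uniformly on compact sets of $x$. Its lag is
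\begin{equation}\label{lag}
\beta=\kappa\beta_1+O(\kappa^2),\qquad \beta_1(x)=\tfrac2kN(x)Y(-x).
\end{equation}

The linearization of Eq.~\eqref{oa} is multiplication by $i\kappa\Delta\sqrt{\tau_\kappa}$ plus an operator of finite rank, so any unstable spectrum consists of eigenvalues $\kappa\Delta\Lambda$. As usual we treat a perturbation and its conjugate as independent, and read $\Re$ and $\Im$ accordingly. Any perturbation of $Z$ can be written uniquely as $\vartheta(i-\kappa\Lambda)Z-\kappa^2\Delta\,\tilde q$, with $\vartheta$ and $\tilde q_0$ real. The response of $z$ is $i\vartheta z-\kappa\eta$, and the eigenvalue problem becomes
\begin{equation}\label{ev}
\eta=\frac{-i(\tilde q+z^2\tilde q^*)}{2(\Lambda-i\sqrt{\tau_\kappa})},\qquad
\varpi(1-\kappa^2q_0)+\kappa\Delta\tilde q_0=e^{i\beta}\av\eta,\qquad
\Delta\tilde q_\chi=e^{i\beta}\av{\eta\chi}+\kappa\varpi q_\chi .
\end{equation}
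Here $\varpi=\Delta\Lambda\vartheta$ is real, and $q_\chi$, $\tilde q_\chi$ are the coefficients of $\chi=\cos u_j$ or $\sin u_j$. Eliminating $\varpi$ leaves the constraint $\Im(e^{i\beta}\av\eta)=0$.

Now let $\kappa\to0$, and put $\Lambda=\sqrt{2a}\,\lambda$ and $f=\Re\tilde q$. Then $\sqrt{2a}\,\eta=f\,(U_\lambda-iV_\lambda)$, where
\begin{equation*}
U_\lambda=\frac{y}{\lambda^2+y^2},\qquad
V_\lambda=\frac{\lambda}{\lambda^2+y^2}\ \ \text{(drifting)},\qquad V_\lambda=\frac1{\lambda+p}\ \ \text{(locked)}.
\end{equation*}
The unknowns $\Im\tilde q_\chi$ are slaved to $f$. Symmetry splits the problem into sectors, as in ref.~\cite{OWK}.

Three kinds of sector have $f\propto\varphi$ with $\av{\varphi^2}=1/2$. They are translations ($\varphi=\sin u_j$, $j\le k$), transverse modes ($\varphi=\cos u_j$ or $\sin u_j$, $j>k$), and for $k=2$ the shape mode $\varphi=(\cos u_1-\cos u_2)/\sqrt2$. Each has the characteristic function
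\begin{equation*}
D(\lambda)=1-\frac{k}{2N}\av{\varphi^2U_\lambda}.
\end{equation*}
Since $\Im D$ has the sign of $\Im\lambda^2$, unstable roots are real. Since $D$ increases to $1$ along the positive axis, such a root exists exactly when $D(0)<0$. There are no nonzero imaginary roots, because $\Im D\ne0$ inside the band of drift frequencies and $D>1$ beyond it. For translations $D(0)=0$. For the others,
\begin{equation}\label{static}
D_{\rm trans}(0)=1-\frac{kW}{4N},\qquad D_{\rm shape}(0)=\frac SN,\qquad S=\tfrac72N-xN'-2W .
\end{equation}
The formula for $S$ uses $(\cos u_1-\cos u_2)^2=2\cos^2u_1+2\cos^2u_2-C^2$, $\av{w\cos^2u_1}=W-N$ and $\av{C^2w}=N-2xN'$.

In the remaining, radial, sector we write $f=f_1(\lambda^2+\tau)+f_2$. The equations are $2Nf_1=\av{CU_\lambda f}$ and $\av{V_\lambda f}=0$. Because $(\lambda^2+\tau)U_\lambda=y$ and $(\lambda^2+\tau)V_\lambda=\lambda-p$, their determinant is
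\begin{equation}\label{F}
F(\lambda)=N\av{V_\lambda}+(\lambda-B)\av{CU_\lambda}.
\end{equation}
We have $F\sim2N/\lambda$ at infinity and $F(0)=-k\beta_1'(x)$. A chimera with $\beta_1'>0$ is thus unstable.

To count complex roots we use the Nyquist--Penrose method~\cite{Penrose}. Let $\lambda=i\omega$ with $\omega>0$, and put $s=\omega^2$ and $c=s-x$. Let $\rho$ be the density of $C$, and define
\begin{equation*}
g=\pi\rho(c),\qquad h(c)=\mathrm{PV}\Big\langle\frac1{c-C}\Big\rangle,\qquad
\Sigma=\mathrm{PV}\Big\langle\frac{y}{\tau-s}\Big\rangle,\qquad L=\Big\langle\frac p{p^2+s}\Big\rangle .
\end{equation*}
The Plemelj formulas give $\av{V_\lambda}=L+\omega g-i\omega h$ and $\av{CU_\lambda}=Y+c\Sigma-i\omega cg$. Hence $F=\Phi-B\Psi+i\omega\Psi$, with
\begin{equation}\label{PP}
\Phi=N(L-Bh)+g\,[N\omega+(s+B^2)c],\qquad \Psi=-Nh+Y+c\Sigma+Bcg .
\end{equation}
So $F(i\omega)$ avoids the ray $(-\infty,0]$ precisely when
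\begin{equation}\label{crit}
\Psi=0\quad\Longrightarrow\quad\Phi>0 .
\end{equation}

Beyond the band ($c>k$) this is automatic. There $g=0$, $h>0$ and $Y+c\Sigma=-\av{Cy/(s-\tau)}<0$, since $y/(s-\tau)$ increases with $C$ and $\av C=0$. The density is singular at $c=k$, and also at $c=0$ if $k=2$. Near those frequencies
\begin{equation}\label{sing}
F=\tfrac12[N+(\omega+iB)c]\,\sigma+O(1),\qquad \sigma=\av{(\lambda-iy)^{-1}}_{\rm drifting},
\end{equation}
with $\Re\sigma>0$ and $|\sigma|\to\infty$, so $F$ again avoids the ray. By the argument principle, $F$ has no root in $\Re\lambda\ge0$ if $F(0)>0$ and \eqref{crit} holds inside the band. Each net clockwise crossing of the ray adds two roots.

Appendix A shows that both stability and instability carry over from this limit to small $\kappa>0$.

\textit{Results}---Our main result is the following classification. \emph{For $x$ in any compact subset of $(-k,k)$ that avoids the thresholds below, and for all sufficiently small $\kappa$, the chimera is stable if and only if}
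\begin{align*}
&x_s<x<x_t &&\text{(stripes and layers, $d\ge2$)},\\
&x_f<x<x_1\quad\text{or}\quad x_2<x<x_H &&\text{(symmetric spots, $d=2$)},\\
&x_f<x<x_1\quad\text{or}\quad x_2<x<x_b &&\text{(tubes, $d\ge3$)}.
\end{align*}
Each threshold is the only solution of its equation in the interval shown.
\begin{center}
\begin{tabular}{cclll}\hline
 & $k$ & equation & interval & instability\\ \hline
$x_s$ & 1 & $\beta_1'=0$ & $(-0.2,\,0)$ & fold\\
$x_t$ & 1 & $P_{3/2}(-x)=0$ & $(0.90,\,0.91)$ & transverse\\
$x_f$ & 2 & $\beta_1'=0$ & $(-0.6,\,-0.25)$ & fold\\
$x_1$ & 2 & $S=0$ & $(-0.25,\,-0.1)$ & shape\\
$x_2$ & 2 & $S=0$ & $(1.07,\,1.09)$ & shape\\
$x_b$ & 2 & $W=2N$ & $(1.68,\,1.69)$ & transverse\\
$x_H$ & 2 & $\Phi=\Psi=0$ for some $s>0$ & $(1.7,\,1.9)$ & Hopf\\ \hline
\end{tabular}
\end{center}
Here $P_{3/2}$ is a Legendre function. Equation~\eqref{lag} converts the windows into ranges of the lag. The stable stripe and spot displayed in ref.~\cite{PA} have $x=0.459$ and $x=1.094$, and both lie inside our windows. All decimals below come from standard values of elliptic integrals and gamma functions, or from the series in Appendix B.

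We begin with stripes. Let $\EK$ and $\EE$ be the complete elliptic integrals, here with parameter $m=(1+x)/2$. The Mehler--Dirichlet formula~\cite{DLMF} gives
\begin{gather*}
W=\tfrac{\sqrt2}{\pi}\EK,\qquad Y=2(1-x^2)W'=\tfrac{\sqrt2}{\pi}[2\EE-(1-x)\EK],\qquad 3N=(1-x^2)W+xY,\\
W-4N=\av{w\cos2u_1}=P_{3/2}(-x)/\sqrt2 .
\end{gather*}
The function $P_{3/2}(-x)$ has exactly two zeros in $(-1,1)$~\cite{DLMF}. It is positive at $x=-0.6$ and $0.91$, and negative at $x=-0.2$ and $0.90$. By Eq.~\eqref{static}, stripes are transversely stable exactly between a point of $(-0.6,-0.2)$ and $x_t$.

The inequality $\EE\le(1-m/2)\EK$ gives $Y/W\le(1+x)/2$. It follows that $N''=-W/4-xW'/2<0$, and that $4(\ln Y)''=(1-x^2)^{-1}-W^2/Y^2<0$ for $x<0.6$. So $\beta_1$ is strictly log-concave for $x>-0.6$. Its logarithmic derivative is $0.974-0.940$ at $x=-0.2$ and $0.686-1.094$ at $x=0$. This locates $x_s$, which is the fold of the ring chimera~\cite{AS}.

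It remains to verify \eqref{crit} for $x\le0.91$. Inside the band $h=0$ and $g=(1-c^2)^{-1/2}$, so $\Phi>0$ if $c\ge0$. If $c=-e<0$, then $p^2+s\le1-e$ gives $L\ge B/(1-e)$, and
\begin{equation*}
\Phi/g\ge NB(1+e)-B^2e+\omega(N-\omega e).
\end{equation*}
By concavity $N\ge0.278+0.054x$ on $[0,0.91]$, while $\omega e\le2(x/3)^{3/2}$. If $\omega e\le N$, then $\Phi>0$ because $B\le Y(0)<2N$. Otherwise $x>0.8$, $B<N$ and $\omega(\omega e-N)<0.0071$. Since $B\ge(1-x)/2\sqrt2$, we have $NB>0.0088$, and again $\Phi>0$. This completes the case $k=1$.

We turn to $k=2$, and first to the shape mode. For $x\ge0$, Appendix B shows that $W$ is positive, decreasing and convex. Hence $S''=-\frac38W-(2-\frac12x^2)W''<0$. Since $S(0)<0<S(2)$, there is exactly one zero $x_2$ in $[0,2]$.

For $x=-\xi<0$, let $n(c)$ be the density of $C$ weighted by $\sin^2u_1$. Integration by parts gives $n'=-c\rho/2$, so that
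\begin{equation*}
\pi^2\rho=\EK(m),\qquad \pi^2n=2[\EE(m)-(1-m)\EK(m)],\qquad m=1-c^2/4 .
\end{equation*}
Then $S/N$ is the mean of $3-2m\rho/n$ under the probability density $n(c)(c-\xi)_+^{-1/2}/N$. The ratio $n/2m\rho$ is the mean of $\cos^2\theta$ with weight $(1-m\sin^2\theta)^{-1/2}$, so $3-2m\rho/n$ increases with $c$. The density moves stochastically to the right as $\xi$ grows. Indeed, its normalization $N(-\xi)$ decreases, while its unnormalized mass beyond any point $c>\xi$ increases. Thus $S/N$ is strictly increasing in $\xi$. Appendix B gives $S(-0.25)>0>S(-0.1)$, and so the shape mode is unstable exactly for $x_1<x<x_2$.

Next we locate the fold. The function $c\rho(c)$ is increasing and concave on $(0,2)$, so the convolution $N(-\xi)=\int c\rho\,(c-\xi)_+^{1/2}dc$ is log-concave. As $Y(\xi)$ is strictly concave, $(\ln\beta_1)'=N'/N-W(\xi)/2Y(\xi)$ has at most one zero with $x<0$. Comparing the weight $c\rho$ with the weights $c$ and $1$ gives
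\begin{equation*}
\frac{\xi+b/3}{b\,(2\xi/3+2b/5)}\le\frac{N'}{N}\le\frac3{2b},\qquad b=2-\xi .
\end{equation*}
At $\xi=0.25$ the upper bound is $0.857$, below $W(\xi)/2Y(\xi)=0.911$. At $\xi=0.6$ the lower bound is $0.794$, above $0.681$. This locates $x_f$. For $x\ge1$ we have $N'<0$, and so $\beta_1'<0$.

Real instabilities therefore leave the two ranges $(x_f,x_1)$ and $(x_2,2)$. In Appendix C we prove that $F$ has no root in $\Re\lambda\ge0$ on the first range, nor on the second while $x<x_H$. At $x_H$ a conjugate pair crosses the imaginary axis, and for $x_H<x<2$ there are exactly two unstable roots. This completes the classification of spots.

Tubes must in addition satisfy $W<2N$. Appendix B shows that this holds on $[-0.6,-0.1]$, and that on $[1,2]$ it holds exactly for $x<x_b$. Since $x_b<x_H$, tubes lose transverse stability before they reach the Hopf point.

The asymmetric spots of ref.~\cite{PA} are also exact solutions. \emph{For each aspect ratio $\varrho=a_2/a_1\in(0,1)$ and all small $\kappa$ there are at least two, one with $\delta<0$ and one with $\delta>0$.} To see this, fix $x=\delta/a_1$ and solve Eq.~\eqref{sc} as before, omitting the real part of the equation for $q_2$. As $\kappa\to0$ the omitted residual tends, locally uniformly in $x$, to a positive multiple of
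\begin{equation*}
Q(x)=\av{w\,(\sin^2u_1-\sin^2u_2)},\qquad\text{where now}\quad\tau=x+\cos u_1+\varrho\cos u_2 .
\end{equation*}
Near $x=-1-\varrho$ the drifting region is a small ellipse elongated along $u_2$, so $Q<0$. At $x=1+\varrho$,
\begin{equation*}
Q=\frac1{2\sqrt\pi}\int_0^\infty r^{-1/2}e^{-xr}\,[I_0(r)I_2(\varrho r)-I_2(r)I_0(\varrho r)]\,dr<0,
\end{equation*}
because the ratio $I_2/I_0$ of modified Bessel functions is increasing. At $x=0$, let $\hat\tau$ be $\tau$ with $u_1$ and $u_2$ exchanged. Then
\begin{equation*}
4Q=\big\langle(\cos^2u_2-\cos^2u_1)(|\tau|^{-1/2}-|\hat\tau|^{-1/2})\big\rangle>0,
\end{equation*}
since $\hat\tau^2-\tau^2=(1-\varrho^2)(\cos^2u_2-\cos^2u_1)$. The intermediate value theorem gives the two solutions.

\textit{Conclusions}---Near global coupling, the stability of stripes, symmetric spots and tubes is decided by seven thresholds, each the root of an explicit equation. Stable layers and tubes exist in every dimension $d\ge3$. Spots have two windows: in the lower one a drifting spot sits in a locked background, and in the upper one the roles are reversed.

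The classification also revises the scenario of ref.~\cite{PA}. Stripes and spots meet the modulated drift states at $x=k$, and both are unstable there: stripes transversely, and spots through growing oscillations. The growth rate is only of order $\kappa$, which may explain why the latter instability went unnoticed. Hopf instabilities are known for other chimeras~\cite{breath}. This one survives in the limit of global coupling.

Several questions remain. We have not proved that the asymmetric spots are unstable, for which the evidence is still numerical~\cite{PA}. Our results are spectral, so they do not say whether a breathing spot emerges at $x_H$. We have also not treated states that vary in three or more directions.

\textit{Appendix A: Finite $\kappa$}---In each sector, Eq.~\eqref{ev} is a finite linear system. Its entries are built from Cauchy integrals $\int\psi\,\mu\,dc/(\Lambda-v)$ and their conjugates. Here $v=i\sqrt{\tau_\kappa}$, $\psi$ is Lipschitz in $v$, and $\mu(c)$ is the density of $C$, weighted by $\varphi^2$ in the nonradial sectors. The determinants converge locally uniformly in $\Re\Lambda>0$ to nonzero multiples of $D$ and $F$. By Hurwitz's theorem, unstable roots persist.

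Conversely, let $x$ lie in a stability window, so that the only limiting root in $\Re\lambda\ge0$ is the translation root at $0$. Suppose that unstable roots $\Lambda_n$ exist along sequences $\kappa_n\to0$ and $x_n\to x$. We may assume that $\Lambda_n\to\Lambda_*$, and there are four cases.

(i) If $\Lambda_*=\infty$, multiply the constraint by $\Lambda$. The system then tends to $\tilde q=0$, which is invertible.

(ii) Let $\Lambda_*$ be finite and not a singular frequency of $\mu$. The variable $v$ runs along the negative real axis to $0$ and then up the imaginary axis. Near $\Lambda_*$ the densities converge in a H\"older norm. (This includes the corner $v=0$, since $x\neq0$ when $k=2$.) By the Plemelj--Privalov theorem~\cite{Musk}, Cauchy integrals with such densities converge uniformly up to the contour. So the determinant has a nonzero limit, except in case (iv).

(iii) At a singular frequency, subtract from $\psi$ its value at the singular point. The remainder has a H\"older density and falls under (ii). The subtracted part is a rank-one matrix, because $\tilde q$ enters it only through the value of $\tilde q+z^2\tilde q^*$ at that point. It is multiplied by a scalar Cauchy integral $\sigma_n$ with $|\sigma_n|\to\infty$. The determinant is therefore $(\gamma+o(1))\sigma_n+O(1)$. The constant $\gamma$ is nonzero, by Eq.~\eqref{sing} for $F$ and directly for $D$.

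(iv) In the translation sector with $\Lambda_*=0$, the vector $\tilde q=q_1\sin u_j$ solves Eq.~\eqref{ev} exactly at $\Lambda=0$. For this vector $\eta(0)-\eta(\Lambda)=\Lambda\eta(0)/(\Lambda-v)$, so one column of the matrix is $\Lambda$ times a Cauchy integral. Its density is still H\"older, because the factor $1/v$ in $\eta(0)$ cancels against $dc\propto v\,dv$. As in (ii), the determinant divided by $\Lambda$ converges. Its limit is proportional to $\lim_{\lambda\to0}\av{\varphi^2w\lambda/(\lambda^2+y^2)}=\pi\mu(-x)>0$.

Each case is a contradiction. The same argument at $\kappa=0$ shows that the number of unstable roots of $F$ can change with $x$ only when a root lies on the imaginary axis.

\textit{Appendix B: Formulas for $k=2$}---For $0<c<2$, the Green function of the square lattice~\cite{Econ} gives $g=\EK(1-c^2/4)/\pi$ and $h=\EK(c^2/4)/\pi$. On this interval $g$ is convex and decreases to $1/2$, and $h$ is convex and increases from $1/2$. The derivative of $cg$ is $[\EK(m)-\EE(m)]/\pi m$ with $m=1-c^2/4$, so $cg$ is concave and increases to $1$. The function $h$ is odd, and positive for all $c>0$.

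In the representation $\av{\tau^{-1/2}}=(i\pi)^{-1/2}\int_0^\infty r^{-1/2}e^{ixr}J_0(r)^2dr$, split $J_0$ into Hankel functions and rotate each term to the imaginary half-axis on which it decays. The real part is
\begin{equation}\label{bessel}
W(x)=\pi^{-5/2}\int_0^\infty r^{-1/2}e^{-xr}K_0(r)^2\,dr,\qquad 0\le x\le2 .
\end{equation}
So $\nu_j=(-1)^jW^{(j)}>0$. Since $e^rK_0(r)$ decreases, integration by parts gives
\begin{equation}\label{ratio}
\nu_{j+1}\le(j+\tfrac12)\,\nu_j/(x+2).
\end{equation}
Bessel's equation gives $4x(x^2-4)W'''+6(3x^2-4)W''+13xW'+W/2=0$.

As $C$ is distributed like $2\cos u_1\cos u_2$, the values at $x=0$ are products of beta integrals:
\begin{equation*}
W(0)=\tfrac94N(0)=\frac{\Gamma(1/4)^4}{2^{5/2}\pi^3},\qquad Y(0)=-8W'(0)=\frac{2^{5/2}\Gamma(3/4)^4}{\pi^3}.
\end{equation*}
Differentiation then verifies that
\begin{equation*}
Y=xW+2(3x^2-4)W'+4x(x^2-4)W'',\qquad 9N=4xY-(3x^2-4)W+2x(x^2-4)W' .
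\end{equation*}
For $x>2$, Clausen's identity~\cite{DLMF} gives $W=x^{-1/2}\,{}_2F_1(\frac18,\frac38;1;4/x^2)^2$. The part proportional to $\sqrt{x-2}$ becomes imaginary for $x<2$, and the analytic part yields
\begin{equation*}
W(2)=\frac{\pi}{\sqrt2\,\Gamma(5/8)^2\Gamma(7/8)^2},\qquad W'(2^-)=\frac1{4\pi^2W(2)}-\frac{W(2)}{16}.
\end{equation*}

The differential equation now generates Taylor series, whose tails are bounded by Eq.~\eqref{ratio}. With $\ell=2-x\in[0,1]$, and errors below $10^{-3}\ell^4$ apart from rounding,
\begin{equation}\label{ser2}
\begin{aligned}
W&=0.90917+0.02896\ell+0.00311\ell^2+0.00045\ell^3,\\
2N'&=-0.46340+0.39666\ell+0.01550\ell^2+0.00168\ell^3,\\
N&=0.39624+0.23170\ell-0.09917\ell^2-0.00258\ell^3,\\
S&=0.03190+0.12466\ell-0.17047\ell^2-0.00388\ell^3 .
\end{aligned}
\end{equation}
These locate $x_2$ and the zero $x_b$ of the convex function $W-2N$, which is negative at $x=1$. All higher coefficients of $2N'$ are positive, so $-4N''=W+2xW'>0.79$ on $[1,2]$.

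Let hats denote analytic continuation from $x>0$. For $|x|\le0.6$, with errors below $0.003x^4$,
\begin{align*}
\hat W&=0.98514-0.05142x+0.01026x^2-0.00289x^3, & \hat Y&=0.41140+0.49257x-0.01286x^2+0.00171x^3,\\
\hat N&=0.43784+0.20570x-0.12314x^2+0.00643x^3, & \hat S&=-0.43784+0.61709x-0.20523x^2+0.00900x^3 .
\end{align*}

The Kramers--Kronig relation for $\sqrt s\,\av{(\tau-s)^{-1}}$, which is analytic for $\Im s>0$, reads
\begin{equation}\label{kk}
\Sigma=T-\omega h(c),\qquad T=\frac1\pi\int_0^\infty\frac{\sqrt r\,h(x+r)}{r+s}\,dr .
\end{equation}
At $s=0$ it gives $W=\pi^{-1}\int_0^\infty r^{-1/2}h(x+r)\,dr$. Discarding the negative part of the integrand of $T$ shows that $T\le W(0)<1$ for all $x$ and $s$.

Because $h$ changes sign by a jump at $0$, the same formula gives, for $x=-\xi<0$,
\begin{equation*}
W=\hat W-J,\qquad J=\frac2\pi\int_0^\xi\frac{h(c)\,dc}{\sqrt{\xi-c}},\qquad \frac2\pi\sqrt\xi\le J\le\frac4\pi h(\xi)\sqrt\xi .
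\end{equation*}
The function $J$ increases with $\xi$. Integrating $2Y'=W$ and $2N'=Y-xW$ gives $-\xi J/2\le N'-\hat N'\le0$ and $0\le N-\hat N\le\xi^2J/2$. Therefore
\begin{equation*}
(2-\xi^2/2)J\le S-\hat S\le(2+2\xi^2)J .
\end{equation*}
This yields $S(-0.25)>-0.606+0.626>0$ and $S(-0.1)<-0.501+0.408<0$. Likewise
\begin{equation*}
W-2N<0.110+0.463\xi+0.257\xi^2+0.022\xi^3-\tfrac2\pi\sqrt\xi .
\end{equation*}
The right side is convex, and it is negative at $\xi=0.1$ and at $\xi=0.6$.

\textit{Appendix C: Imaginary roots for $k=2$}---For $0<c<2$, Eqs.~\eqref{PP} and \eqref{kk} show that $\Psi=0$ implies
\begin{equation}\label{hb}
h=\frac{Y+cT+Bcg}{N+\omega c}\le\frac{Y+2+B}{\omega c}.
\end{equation}
We also use $h<0.83$ for $c\le1.9$, and Jensen's inequality $L\ge B/(s+\av{p^3}/B)$.

Consider first $x=-\xi\in[-0.6,-0.1]$, so that $c=s+\xi>0$. Here $N<0.44$, $Y<0.42$ and $0.41<B<0.71$. Also $\av{p^3}/B=\xi+N(\xi)/Y(\xi)<\xi+1.07$. Since $g\ge1/2$,
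\begin{equation*}
\frac{\Phi}{NB}\ge\frac1{c+1.07}+0.46c-h+\frac{sc}{2NB}.
\end{equation*}
The first two terms sum to more than $0.86$, so $\Phi>0$ for $c\le1.9$. For $c>1.9$ we have $s>1.3$. The last term then exceeds $3.9$, while Eq.~\eqref{hb} gives $h<1.5$ if $\Psi=0$. So \eqref{crit} holds.

From now on $1\le x<2$. Then $B=\int_0^\ell\rho(x+r)\sqrt r\,dr$ is convex in $\ell$, and the shape of $\rho$ gives
\begin{equation*}
\frac{\ell^{3/2}}{3\pi}\le B\le\frac{\ell^{3/2}\,[3+4g(x)]}{15\pi},\qquad \frac{B}{s+3\ell/5}\le L\le\frac Bs .
\end{equation*}
In particular $B<0.13$, $0.019$ and $0.0034$ at $x=1$, $1.7$ and $1.9$. For $c>0$ we have $\Phi\ge N(1/2-0.13h)$, and $\Psi=0$ forces $h<1.1$ by Eq.~\eqref{hb}. So \eqref{crit} can fail only for $e=x-s>0$. Evaluating $g$ and $h$ at $e$, we have
\begin{equation}\label{Phi2}
\Phi=NL+B(Nh-Beg)+\omega g\,(N-\omega e),\qquad \Psi=Nh+Y-e\Sigma-Beg .
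\end{equation}
The middle term of $\Phi$ is positive, since $B<N/2$.

The principal value $\Sigma$ is half a contour integral that loops around the branch point $\tau=0$. It is therefore analytic for $0\le s<x$, and expanding under the integral gives
\begin{equation}\label{Sig}
\Sigma=\sum_{j\ge0}\frac{\nu_js^j}{(1/2)_j}.
\end{equation}
By Eq.~\eqref{ratio}, successive terms have ratio at most $s/(x+2)$. Thus $0\le e(\Sigma-W)\le2xs\nu_1$, and
\begin{equation}\label{Psib}
Nh+2N'+0.79s-B\le\Psi\le Nh+2N'+Ws .
\end{equation}
For $x\ge1.7$, the lower bound with $h\ge1/2$ shows that $\Psi>0$ when $s\ge0.35$.

(a) \emph{No unstable roots for $1\le x\le1.7$.} Here $N>0.456$ and $2N'-B\ge-0.362+0.23(1.7-x)$. Insert these and $h\ge\frac12+\frac1{32}e^2+\frac9{2048}e^4$ in Eq.~\eqref{Psib}. The resulting lower bound decreases with $x$, increases with $s$, and equals $0.012$ at $(x,s)=(1.7,1/8)$. So $\Psi>0$ for $s\ge1/8$.

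For $s\le1/8$ we have $\omega e<0.557$. The last term of $\Phi$ is negative only if $e>1.28$, where $g<0.62$, so it exceeds $-0.023$. Since $NL>0.026$, we get $\Phi>0$, and \eqref{crit} holds.

(b) \emph{Two unstable roots for $1.9\le x<2$.} Here $0.396<N<0.419$. For $s\le0.04$ we have $\omega e\le0.392$, so $\Phi>0$.

For $0.04\le s\le0.1$, Eq.~\eqref{Psib} gives $\Psi\le0.419\,h(x-s)-0.4634+0.4\ell+0.913s$. This bound is convex in $(x,s)$. It is below $-0.02$ at the four corners, where $h=0.726$, $0.776$, $0.825$ and $0.962$. So $\Psi<0$.

For $0.1\le s\le0.35$ we have $\Phi\le NB(10+h)-\omega g(\omega e-N)<0.016-0.023<0$. Finally, $\Psi>0$ for $0.35\le s<x$. The curve $F(i\omega)$ thus misses the origin and makes exactly one net crossing of the negative axis, from below to above. There are two unstable roots.

(c) \emph{One crossing for $1.7\le x\le1.9$.} Here $0.418<N<0.457$. For $s\le0.07$, the last term of $\Phi$ exceeds $-0.0098$, while $NL>0.0107$. Imaginary roots are therefore confined to $0.07\le s\le0.35$. On this rectangle Eqs.~\eqref{ratio}, \eqref{ser2} and \eqref{Sig} give
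\begin{gather*}
1.35\le e\le1.83,\qquad h>0.57,\qquad h'<0.83,\qquad N'<-0.171,\qquad |B'|<0.095,\\
\Sigma\ge W>0.912,\qquad |\Sigma_x|<0.037,\qquad 0<\Sigma_s<0.08 .
\end{gather*}
Since $eg$ is increasing and at most $1$,
\begin{align*}
\Psi_s&\ge-Nh'+\Sigma-e\Sigma_s>-0.38+0.912-0.147>0,\\
\Psi_x&\le N'h+Nh'-\tfrac12W+e|\Sigma_x|+|B'|<-0.097+0.38-0.456+0.068+0.095<0 .
\end{align*}
Next write
\begin{equation*}
\frac{\Phi}{\omega g}=\Big(N-\omega e-\frac{B^2e}\omega\Big)+\frac{NL}{\omega g}+\frac{NBh}{\omega g}.
\end{equation*}
The bracket has $s$-derivative below $-0.54+0.02$ and $x$-derivative below $-0.43+0.03$. The other two terms decrease with $s$, factor by factor. They also decrease with $x$. Indeed, $|g'|/g\le1/e<0.75$ and $h'/h<1.5$, whereas $-B'/B\ge3/2\ell\ge5$. Moreover, $L=\int_0^\ell\rho(x+r)\sqrt r\,(r+s)^{-1}dr$ gives $-L_x/L\ge\rho(2)/[2\ell\rho(x)]>1.5$.

Hence $\Phi=0$ lies on a decreasing curve in the $(x,s)$ plane and $\Psi=0$ on an increasing one, and they meet at most once. By (a) and (b) the number of unstable roots changes from $0$ to $2$ across this interval, so they do meet. Their intersection defines $x_H$.

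\begin{thebibliography}{99}
\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).
\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004); Int. J. Bifurcation Chaos \textbf{16}, 21 (2006).
\bibitem{expts} M. R. Tinsley, S. Nkomo, and K. Showalter, Nat. Phys. \textbf{8}, 662 (2012); A. M. Hagerstrom \textit{et al.}, Nat. Phys. \textbf{8}, 658 (2012).
\bibitem{O12} O. E. Omel'chenko, M. Wolfrum, S. Yanchuk, Y. L. Maistrenko, and O. Sudakov, Phys. Rev. E \textbf{85}, 036210 (2012).
\bibitem{M15} Y. Maistrenko, O. Sudakov, O. Osiv, and V. Maistrenko, New J. Phys. \textbf{17}, 073037 (2015).
\bibitem{PA} M. J. Panaggio and D. M. Abrams, Phys. Rev. Lett. \textbf{110}, 094102 (2013); arXiv:1211.2021.
\bibitem{PA15} M. J. Panaggio and D. M. Abrams, Phys. Rev. E \textbf{91}, 022909 (2015); Nonlinearity \textbf{28}, R67 (2015).
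\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008); C. R. Laing, Physica D \textbf{238}, 1569 (2009).
\bibitem{spec} M. Wolfrum, O. E. Omel'chenko, S. Yanchuk, and Y. L. Maistrenko, Chaos \textbf{21}, 013112 (2011); O. E. Omel'chenko, Nonlinearity \textbf{26}, 2469 (2013); \textbf{31}, R121 (2018).
\bibitem{XKK} J. Xie, E. Knobloch, and H.-C. Kao, Phys. Rev. E \textbf{92}, 042921 (2015).
\bibitem{OWK} O. E. Omel'chenko, M. Wolfrum, and E. Knobloch, SIAM J. Appl. Dyn. Syst. \textbf{17}, 97 (2018).
\bibitem{Laing} C. R. Laing, SIAM J. Appl. Dyn. Syst. \textbf{16}, 974 (2017).
\bibitem{Penrose} O. Penrose, Phys. Fluids \textbf{3}, 258 (1960).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, \S\S14.12, 14.16, 15.8, and 16.12.
\bibitem{breath} D. M. Abrams, R. Mirollo, S. H. Strogatz, and D. A. Wiley, Phys. Rev. Lett. \textbf{101}, 084103 (2008); Y. Suda and K. Okuda, Phys. Rev. E \textbf{97}, 042212 (2018).
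\bibitem{Musk} N. I. Muskhelishvili, \textit{Singular Integral Equations} (Noordhoff, Groningen, 1953).
\bibitem{Econ} E. N. Economou, \textit{Green's Functions in Quantum Physics}, 3rd ed. (Springer, Berlin, 2006), Chap. 5.
\end{thebibliography}

\end{document}
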